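\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\db}{\bar\partial}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\nn}{\mathbf n}

\title[The viscosity from one boundary arc]{Inverse boundary value problem for
planar Stokes and Navier--Stokes flows with data on an arbitrary arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

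\begin{abstract}
We show that the viscosity of a planar incompressible fluid is determined by
velocities and Cauchy forces on any nonempty open part of the boundary, both for
the Stokes and for the stationary Navier--Stokes equations. The viscosity is any
positive function in $H^2$. The domain is Lipschitz and may be multiply
connected, and its unobserved boundary is determined as well. Earlier theorems
for a general viscosity required $C^3$ regularity and measurements on the whole
boundary of a smooth domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider an incompressible fluid occupying a bounded connected Lipschitz domain
$\Omega\subset\mathbb R^2$. In a slow steady flow, the velocity $u$ and the
pressure $p$ obey the Stokes equations
\begin{equation}\label{stokes}
\left\{\begin{array}{rl}
\diver\sigma(u,p)=0&\text{in }\Omega,\\
\diver u=0&\text{in }\Omega.
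\end{array}\right.
\end{equation}
Here $\sigma(u,p)=2\mu\eps(u)-pI$, the strain $\eps(u)$ is the symmetric part of
$\nabla u$, and the viscosity $\mu$ is continuous and positive on $\ol\Omega$.

Suppose that only a nonempty relatively open set $\Gamma\subset\partial\Omega$
is accessible, and that the fluid adheres to the rest of the boundary. The
velocities that can be imposed form the space
\[
\cH_\Gamma=\Big\{g\in H^{1/2}(\partial\Omega;\mathbb R^2):\ \supp g\subset\Gamma,\
\int_{\partial\Omega}g\cdot\nn\,dS=0\Big\},
\]
where $\nn$ is the outer unit normal. Each $g\in\cH_\Gamma$ is the boundary
velocity of a solution $(u,p)\in H^1(\Omega)\times L^2(\Omega)$ of
\eqref{stokes}, which is unique apart from an additive constant in $p$. We observe
the Cauchy force $\sigma(u,p)\nn\in H^{-1/2}(\partial\Omega)$ on $\Gamma$ only.
The partial Cauchy data are thus
\[
C^\Gamma_{\Omega,\mu}=\big\{(u,\sigma(u,p)\nn)|_\Gamma:\ (u,p)\text{ solves
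\eqref{stokes}},\ u|_{\partial\Omega}\in\cH_\Gamma\big\},
\]
and the inverse problem is to find $\mu$ from this set.

For $\Gamma=\partial\Omega$, Imanuvilov and Yamamoto \cite{IY} proved uniqueness
from data that include the boundary pressure. Lai, Uhlmann and Wang \cite{LUW}
proved that $C^{\partial\Omega}_{\Omega,\mu}$ determines $\mu$ if $\Omega$ is
smooth and simply connected, $\mu\in C^3(\ol\Omega)$, and $\mu$ and $\nabla\mu$
are known on $\partial\Omega$. Liu \cite{Liu} removed the last assumption. Jia,
Wu, Wu and Yang \cite{JWWY} treated viscosities that are constant outside an
inclusion and jump across its boundary. They work in three dimensions and
indicate extensions, within that class, to the plane and to local data. To our
knowledge, no uniqueness theorem with partial data was known for a general
variable viscosity, even a smooth one.

Our main result allows $\Gamma$ to be arbitrarily small. It also lowers the
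regularity from $C^3$ to $H^2$, drops the smoothness and the simple connectivity
of the domain, and does not require the inaccessible boundary to be known. The
version for the Navier--Stokes equations is Theorem \ref{main2}.

\begin{theorem}\label{main}
Let $\Omega_1,\Omega_2\subset\mathbb R^2$ be bounded connected Lipschitz domains.
Let $\mathcal B$ be an open set such that
$\Omega_1\cap\mathcal B=\Omega_2\cap\mathcal B$ and
$\Gamma:=\partial\Omega_1\cap\mathcal B$ is nonempty. For $j=1,2$, let
$\mu_j\in H^2(\Omega_j)$ be positive on $\ol\Omega_j$. If
$C^\Gamma_{\Omega_1,\mu_1}=C^\Gamma_{\Omega_2,\mu_2}$, then
\[
\Omega_1=\Omega_2\quad\text{and}\quad\mu_1=\mu_2 .
\]
\end{theorem}

In particular, fixed rigid obstacles are recovered together with the viscosity
around them. For obstacles in a fluid of known viscosity see \cite{ACFKO}.

In three dimensions, a smooth viscosity was determined from full data by Heck, Li
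and Wang \cite{HLW} for the Stokes equations, and by Li and Wang \cite{LW} for
the Navier--Stokes equations. For the scalar Calder\'on problem, uniqueness from
an arbitrary part of the boundary is due to Imanuvilov, Uhlmann and Yamamoto
\cite{IUY} in the plane and to Guillarmou and Tzou \cite{GT} on surfaces. Those
proofs construct complex geometrical optics solutions that vanish on the
inaccessible boundary. Here the stream function would have to satisfy two boundary
conditions there, and we do not attempt such a construction. The recent preprint
\cite{OAI} treats smooth metrics with data on one patch in dimensions $n\ge3$.
Our proof has the same outer scheme as \cite{OAI}: attach an exterior cap, touch
the frontier of the region where the coefficients agree by a ball, and cross the
frontier by transferring local solutions of one equation to the other. The local
analysis in \cite{OAI}, which uses mixed Green kernels and shrinking spheres,
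concerns smooth scalar operators with $n\ge3$ and is not used here.

Our local argument is as follows. As in \cite{LUW}, we rewrite \eqref{stokes} as
a first order $\partial_{\bar z}$ system. Quantitative Runge approximation gives a
transfer operator $T$ from local solutions for $\mu_2$ to local solutions for
$\mu_1$. We apply $T$ to exponential solutions that behave like $e^{k\zeta}$ in a
M\"obius coordinate $\zeta$. The result solves the system for $\mu_1$ in $\zeta$,
and it still solves the $\partial_{\bar k}$ equation associated with $\mu_2$.
For a suitable coordinate its amplitude has small exponential type in $k$. The
main step, Lemma \ref{PL}, is a Phragm\'en--Lindel\"of estimate for this pair of
equations, which improves small exponential type to slow polynomial growth. A
Liouville theorem then shows that $T$ acts on these solutions as multiplication
by a matrix, and the structure of the system forces this matrix to be the
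identity.

Section \ref{sec2} converts the boundary measurements into measurements with
interior forces. Section \ref{sec3} contains the local argument and the proof of
Theorem \ref{main}. The Navier--Stokes equations are treated in Section
\ref{sec4}.

\section{From boundary data to interior data for the 2D Stokes equations}\label{sec2}

We write $z=x_1+ix_2$, $\partial=\partial_z$, $\db=\partial_{\bar z}$ and
$\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$. Matrices carry the
Hilbert--Schmidt norm and are conjugated entrywise. Integrals over planar sets
are taken with respect to area. We use without comment Korn's inequality, the
existence of divergence free extensions, and the $L^2$ estimate for the pressure
modulo constants on Lipschitz domains.

Let $\cV(O)$ be the space of divergence free fields in $H^1_0(O;\mathbb R^2)$.
Put $a_j(u,v)=\int2\mu_j\,\eps(u):\eps(v)$, the integral being over the domain
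under consideration. For $g\in\cH_\Gamma$, let $u^g_j$ be the Stokes velocity in
$\Omega_j$ with trace $g$. If $v$ is divergence free with trace
$g'\in\cH_\Gamma$, then
\[
\cE_j(g,g'):=a_j(u_j^g,v)
\]
is the Cauchy force of $u^g_j$ paired with $g'$. The hypothesis of Theorem
\ref{main} therefore gives
\begin{equation}\label{energy}
\cE_1=\cE_2\quad\text{on }\cH_\Gamma\times\cH_\Gamma ,
\end{equation}
and this is all that we shall use. For a real stream function $\psi$ and
$u=\nabla^\perp\psi$ we have
$\partial^2\psi=\frac12(\eps_{12}(u)+i\eps_{11}(u))$. Hence
\begin{equation}\label{strain}
\eps(\nabla^\perp\psi):\eps(\nabla^\perp\psi')
=8\Re\big(\partial^2\psi\,\db^2\psi'\big).
\end{equation}

We begin with boundary determination. The proof uses concentrating boundary
values, in the spirit of \cite{Al,Br}.

\begin{lemma}\label{bdry}
The traces of $\mu_1-\mu_2$ and $\nabla(\mu_1-\mu_2)$ vanish on $\Gamma$.
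\end{lemma}

\begin{proof}
Extend each $\mu_j$ to a function in $H^2(\mathbb R^2)$ and put
$\nu=\mu_1-\mu_2$. After a rigid motion, a given point of $\Gamma$ is the origin,
and near it both domains equal $\{x_2>\gamma(x_1)\}$ with $\gamma$ Lipschitz. Take
a cutoff $\chi$ with small support that equals $1$ on a disc $B(0,\rho)$. For
small $\delta>0$ set
\[
v_\delta=\nabla^\perp\big(\chi\Re(z+i\delta)^{-1}\big).
\]
Its trace $g_\delta$ belongs to $\cH_\Gamma$. On $\Omega_j\cap\supp\chi$ we have
$|z+i\delta|\ge c(|z|+\delta)$, and $\Delta v_\delta$ is bounded uniformly in
$\delta$. Since $\mu_j$ is H\"older continuous with exponent $3/4$, every
$w\in\cV(\Omega_j)$ satisfies
\[
|a_j(v_\delta,w)|
=\Big|-\mu_j(0)\!\int\Delta v_\delta\cdot w
+\int2(\mu_j-\mu_j(0))\,\eps(v_\delta):\eps(w)\Big|
\le C\delta^{-5/4}\|w\|_{H^1}.
\]
Now $v_\delta-u_j^{g_\delta}$ is the $a_j$-orthogonal projection of $v_\delta$
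onto $\cV(\Omega_j)$. It follows that
$\cE_j(g_\delta,g_\delta)=a_j(v_\delta,v_\delta)+O(\delta^{-5/2})$. By
\eqref{energy} and \eqref{strain},
\begin{equation}\label{conc}
\int_{\Omega_1\cap B(0,\rho)}\nu(z)\,|z+i\delta|^{-6}=O(\delta^{-5/2}).
\end{equation}
The weight in \eqref{conc} has mass comparable to $\delta^{-4}$ and concentrates
at $0$. So $\nu(0)=0$, and thus $\nu=0$ on $\Gamma$.

Since $\nabla\nu\in W^{1,4/3}_{loc}$, all points outside a set of zero length are
$L^4$ Lebesgue points of $\nabla\nu$, and the Lebesgue value equals the trace
almost everywhere on $\Gamma$ (see \cite{EG}). By Morrey's inequality, $\nu$ is
differentiable at such a point, and its gradient is that value. Suppose that the
origin is such a point and that $\gamma'(0)$ exists; this covers almost all of
$\Gamma$. Then $\nu(z)=\xi\cdot z+o(|z|)$, and $\xi$ is normal to $\Gamma$ at $0$.
Multiply \eqref{conc} by $\delta^3$, replace $z$ by $\delta z$, and use dominated
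convergence. We get
\[
\int_{\{x_2>\gamma'(0)x_1\}}(\xi\cdot z)\,|z+i|^{-6}=0 .
\]
The integrand does not change sign, so $\xi=0$.
\end{proof}

Fix one graph neighborhood as above. Let $\gamma_0\ge0$ be a small smooth function
that is positive exactly on a short interval around $0$. Replacing $\gamma$ by
$\gamma-\gamma_0$ enlarges $\Omega_j$ to a Lipschitz domain $\tO_j$, and
\[
\Omega_j=\tO_j\setminus\ol{E_0},\qquad
E_0=\{\gamma(x_1)-\gamma_0(x_1)<x_2<\gamma(x_1)\}.
\]
The $H^2$ extension of $\mu_1$ is positive on $\ol{E_0}$ if $\gamma_0$ is small.
We define both viscosities on $E_0$ to be this extension. By Lemma \ref{bdry},
$\mu_j\in H^2(\tO_j)$ for $j=1,2$. For a force $f\in H^{-1}(\tO_j)$, define
$G_jf\in\cV(\tO_j)$ by
\[
a_j(G_jf,v)=\langle f,v\rangle\quad\text{for all }v\in\cV(\tO_j).
\]
The operator $G_j$ is bounded and symmetric.

\begin{lemma}\label{cap}
If $f\in H^{-1}$ has compact support in $E_0$, then $G_1f=G_2f$ in $E_0$.
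\end{lemma}

\begin{proof}
Let $u=G_1f$. Its trace $g$ on $\partial\Omega_1$ lies in $\cH_\Gamma$, and
$u=u_1^g$ in $\Omega_1$. Define $u'\in\cV(\tO_2)$ to be $u$ in $E_0$ and $u_2^g$ in
$\Omega_2$. Given $v'\in\cV(\tO_2)$ with trace $g'$ on $\partial\Omega_2$, define
$v\in\cV(\tO_1)$ to be $v'$ in $E_0$ and $u_1^{g'}$ in $\Omega_1$. By
\eqref{energy},
\[
a_2(u',v')=\int_{E_0}2\mu_1\,\eps(u):\eps(v)+\cE_2(g,g')=a_1(u,v)
=\langle f,v'\rangle .
\]
Hence $u'=G_2f$.
\end{proof}

\section{Global uniqueness for the Stokes equations}\label{sec3}

The viscosities and the operators $G_j$ now agree on $E_0$. We show that a region
where they agree can be enlarged across any interior frontier point that is
touched by a disc contained in the region.

\subsection{The $\partial_{\bar z}$ system}

Write $\mu=e^{2m}$. To a divergence free field $u$, locally equal to
$\nabla^\perp\psi$, we associate
\[
F_\mu[u]=\begin{pmatrix}y\\ \db y\end{pmatrix},\qquad
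y=e^m\partial^2\psi=\tfrac12e^m\big(\eps_{12}(u)+i\eps_{11}(u)\big).
\]
We consider the real-linear system
\begin{equation}\label{sys}
\db F=AF+Q\ol F,\qquad
A=\begin{pmatrix}0&1\\-(\db m)^2&0\end{pmatrix},\quad
Q=-\begin{pmatrix}0&0\\ \partial^2m&2\partial m\end{pmatrix}.
\end{equation}
It is a variant of the system in \cite{LUW}, built from the stream function
instead of the Airy function. If $m\in H^2_{loc}$, then $Q\in L^2_{loc}$ and
$A\in L^s_{loc}$ for all $s<\infty$.

\begin{lemma}\label{equiv}
Let $O$ be open and let $m\in H^2_{loc}(O)$ be real.
\begin{enumerate}
\item[(i)] If $u\in H^1_{loc}(O)$ is a Stokes velocity in $O$, then $F_\mu[u]$
belongs to $H^1_{loc}(O)$ and solves \eqref{sys}.
\item[(ii)] Every solution $F=(y,y')^T\in L^2_{loc}(O)$ of \eqref{sys} satisfies
$\|F\|_{H^1(O')}\le C\|y\|_{L^2(O'')}$ whenever $O'\Subset O''\Subset O$.
\item[(iii)] If $O$ is simply connected, every such $F$ equals
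$F_\mu[\nabla^\perp\psi]$ for a Stokes solution $(\nabla^\perp\psi,p)$ in $O$. One
can choose $(\psi,p)\in H^2_{loc}\times L^2_{loc}$ to depend linearly and
continuously on $F\in L^2_{loc}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{strain}, the Stokes equations for $\nabla^\perp\psi$ are locally
equivalent to $\Re\db^2(\mu\,\partial^2\psi)=0$. Moreover $\db^2\partial^2\psi$ is
real. Thus
\begin{equation}\label{two}
\Re\db^2(e^my)=0,\qquad \Im\db^2(e^{-m}y)=0 .
\end{equation}
For $y\in L^2_{loc}$ we have $e^{\mp m}\db^2(e^{\pm m}y)=Y_0\pm Y_1$, where
\[
Y_0=\db^2y+(\db m)^2y,\qquad Y_1=2\db(y\,\db m)-y\,\db^2m .
\]
This follows by duality, since $H^2_{loc}$ is an algebra. So \eqref{two} is
equivalent to $Y_0+\ol{Y_1}=0$, that is, to
\begin{equation}\label{scalar}
\db^2y=-(\db m)^2y-2\partial(\bar y\,\partial m)+\bar y\,\partial^2m .
\end{equation}
The right side is in $W^{-1,s}_{loc}$ for all $1<s<2$. As $\db^2$ is elliptic,
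$y\in W^{1,s}_{loc}$ for these $s$. The right side can now be written as
$-(\db m)^2y-2\partial m\,\partial\bar y-\bar y\,\partial^2m$, and it lies in
$L^s_{loc}$ for all $s<2$. Hence $y\in W^{2,s}_{loc}$. Then the right side is in
$L^2_{loc}$, and $y\in H^2_{loc}$. Each step comes with an interior estimate. Since
\eqref{sys} says precisely that $y'=\db y$ and that \eqref{scalar} holds, this
proves (i) and (ii).

For (iii), note that $\Im\db f=0$ means that the real form
$f\,dz+\bar f\,d\bar z$ is closed, so that $f$ is $\partial$ of a real function.
The second equation in \eqref{two} therefore gives
$\db(e^{-m}y)=\partial\psi_0$ with $\psi_0$ real. The form
$e^{-m}y\,dz+\psi_0\,d\bar z$ is then closed, say equal to $df$. Since
$\db f=\psi_0$ is real, $f=\partial\psi$ with $\psi$ real. Thus
$y=e^m\partial^2\psi$, and the first equation in \eqref{two} shows that
$\nabla^\perp\psi$ is a Stokes velocity. Normalizing the primitives and the
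pressure to have mean zero on a fixed disc gives linearity and continuity.
\end{proof}

Let $\cC f=(\pi z)^{-1}*f$ be the Cauchy transform, and let $\ol\cC$ be
convolution with $(\pi\bar z)^{-1}$. By the Hardy--Littlewood--Sobolev inequality,
both map $L^{4/3}(\mathbb C)$ to $L^4(\mathbb C)$, with norm at most some $C_0$.
Put $\eta_0=1/(2C_0)$. The following estimates are standard.

\begin{lemma}\label{basic}
Let $F\in L^4_{loc}(O;\mathbb C^n)$ satisfy $|\db F|\le V|F|$, where
$\|V\|_{L^2(O)}\le\eta_0$. If $\chi\in C_0^\infty(O)$ and $h$ is holomorphic near
$\supp\chi$, then
\begin{equation}\label{L4}
\|\chi hF\|_{L^4}\le2C_0\|hF\,\db\chi\|_{L^{4/3}},\qquad
\|\chi^2F\|_{L^4}\le C_\chi\|F\|_{L^1(\supp\chi)}.
\end{equation}
If $B_1,B_2,B_3\Subset O$ are concentric discs with radii $R_1<R_2<R_3$, and
$0<\theta<\log(R_3/R_2)/\log(R_3/R_1)$, then
\begin{equation}\label{three}
\|F\|_{L^2(B_2)}\le C\|F\|_{L^2(B_1)}^\theta\|F\|_{L^2(B_3)}^{1-\theta}.
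\end{equation}
\end{lemma}

\begin{proof}
We have $\chi hF=\cC(\chi h\,\db F+hF\,\db\chi)$ and
$\|\chi h\,\db F\|_{L^{4/3}}\le\eta_0\|\chi hF\|_{L^4}$. This gives the first
inequality. For the second, apply the first with $\chi^2$ and $h=1$, and use
$\|\chi F\|_{L^{4/3}}\le C\|\chi^2F\|_{L^4}^{1/3}\|F\|_{L^1(\supp\chi)}^{2/3}$.

Center the discs at $0$, and choose $R_1'<R_1$ and $R_3'<R_3$ close to $R_1$ and
$R_3$. Take $h=z^{-l}$, with $\chi$ supported in $R_1'<|z|<R_3$ and equal to $1$
on $R_1\le|z|\le R_3'$. For all integers $l\ge0$ we obtain
\[
\|F\|_{L^2(B_2)}\le C(R_2/R_1')^l\|F\|_{L^2(B_1)}+C(R_2/R_3')^l\|F\|_{L^2(B_3)} .
\]
Optimizing in $l$ gives \eqref{three}.
\end{proof}

If $O$ is connected and $V$ is merely in $L^2_{loc}(O)$, we can use \eqref{three}
along chains of small discs. For any disc $B\Subset O$ and any $O'\Subset O$, this
gives $\theta\in(0,1)$ and $O''\Subset O$ such that
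\begin{equation}\label{prop}
\|F\|_{L^2(O')}\le C\|F\|_{L^2(B)}^\theta\|F\|_{L^2(O'')}^{1-\theta}.
\end{equation}
In particular, $F=0$ in $O$ if $F=0$ on a disc. Stokes velocities have the same
unique continuation property, because $F_\mu[u]=0$ means that $u$ is a rigid
motion.

\subsection{Transfer of solutions}

Denote the system \eqref{sys} for $\mu_j$ by $\eqref{sys}_j$, and its coefficients
by $A_j,Q_j$. Up to and including Lemma \ref{muid} we assume the following.
\begin{enumerate}
\item[(H)] $D\subset\tO_1\cap\tO_2$ is an open disc, and
$z_0\in\partial D\cap\tO_1\cap\tO_2$. In $D$ we have $\mu_1=\mu_2$, and
$G_1f=G_2f$ for every $f\in H^{-1}$ with compact support in $D$.
\end{enumerate}
Let $U=B(z_0,\rho)\Subset\tO_1\cap\tO_2$, with $\rho$ smaller than the radius of
$D$, and write $U_s=B(z_0,s\rho)$.

\begin{lemma}\label{transfer}
There is a disc $U'\subset U$ centered at $z_0$ with the following property. For
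every disc $D'\Subset D$ concentric with $D$, there is a bounded real-linear
operator $T$ from the solutions of $\eqref{sys}_2$ in $L^2(U\setminus\ol{D'})$ to
the solutions of $\eqref{sys}_1$ in $L^2(U'\setminus\ol{D'})$ such that $TF=F$ in
$(U'\cap D)\setminus\ol{D'}$.
\end{lemma}

The norm of $T$ may depend on $D'$, but the disc $U'$ does not.

\begin{proof}
\emph{Step 1: approximation.} We use the duality between Runge approximation and
propagation of smallness, as in \cite{RS}. Let $(u,p)$ be a Stokes solution for
$\mu_2$ in $U_{1/2}$, with $\|u\|_{H^1(U_{1/2})}\le1$ and $p$ of mean zero. By
cutting off its stream function, choose $v\in\cV(U_{1/3})$ with $v=u$ in $U_{1/4}$
and $\|v\|_{H^1}\le C$. Let $\mathcal R=U_{1/3}\setminus\ol{U_{1/5}}$, and fix a
disc $B_0\Subset D\cap\mathcal R$.

For $\phi\in H^1(U_{1/6})^*$, put $w=G_2\phi$, so that
$\langle\phi,u\rangle=a_2(v,w)$. By Korn's inequality there is a rigid motion $w_0$
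with $\|w-w_0\|_{H^1(\mathcal R)}\le C\|\eps(w)\|_{L^2(\mathcal R)}$. If
$\chi\in C_0^\infty(U_{1/4})$ equals $1$ on $U_{1/5}$, the equation for $u$ gives
\[
\int_{U_{1/4}}2\mu_2\,\eps(u):\eps(w)
=\int_{U_{1/4}}\sigma(u,p):\nabla\big((1-\chi)(w-w_0)\big).
\]
Therefore $|\langle\phi,u\rangle|\le C\|\eps(w)\|_{L^2(\mathcal R)}$. The field $w$
is a Stokes velocity in $U\setminus\ol{U_{1/6}}$. We apply \eqref{prop} to
$F_{\mu_2}[w]$ with $B\Subset B_0$, and use Lemma \ref{equiv}(ii) and Young's
inequality. With $L=(1-\theta)/\theta$ and any integer $n\ge0$, we get
\[
|\langle\phi,u\rangle|\le C\|G_2\phi\|_{H^1(B_0)}^\theta\|\phi\|^{1-\theta}
\le2^{-n}\|\phi\|+C2^{nL}\|G_2\phi\|_{H^1(B_0)} .
\]
Extend the functional $(\phi,G_2\phi|_{B_0})\mapsto\langle\phi,u\rangle$ to
$H^1(U_{1/6})^*\times H^1(B_0)$ by the Hahn--Banach theorem. Since $G_2$ is
symmetric, we obtain forces $f_n\in H^1(B_0)^*$, supported in $\ol{B_0}$, with
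\[
\|f_n\|\le C2^{nL},\qquad\|u-G_2f_n\|_{H^1(U_{1/6})}\le2^{-n}.
\]

\emph{Step 2: convergence for $\mu_1$.} The functions $F_n=F_{\mu_1}[G_1f_n]$
solve $\eqref{sys}_1$ in $U_{1/6}$. By (H) they equal $F_{\mu_2}[G_2f_n]$ in
$U_{1/6}\cap D$. Hence
\[
\|F_n\|_{L^2(U_{1/7})}\le C2^{nL},\qquad
\|F_n-F_{\mu_2}[u]\|_{L^2(U_{1/7}\cap D)}\le C2^{-n}.
\]
Take a disc $B_1\subset D$ with $z_0\in\partial B_1$, and let $B_3$ be the
concentric disc of twice the radius. We choose them so small that
$B_3\Subset U_{1/7}$ and Lemma \ref{basic} applies near $\ol{B_3}$. If $R_2>R_1$ is
close enough to $R_1$, then \eqref{three} holds with an exponent $\theta'$
satisfying $\theta'>L(1-\theta')$. Applying it to $F_{n+1}-F_n$, we see that $F_n$
converges in $L^2(B_2)$. Fix a disc $U'\Subset B_2$ centered at $z_0$. After
rescaling $u$, we have shown that every Stokes velocity $u\in H^1(U_{1/2})$ for
$\mu_2$ gives a solution $F^u$ of $\eqref{sys}_1$ in $U'$ with
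\[
F^u=F_{\mu_2}[u]\ \text{ in }U'\cap D,\qquad
\|F^u\|_{L^2(U')}\le C\|u\|_{H^1(U_{1/2})}.
\]

\emph{Step 3: solutions defined outside $D'$.} The set $O=U\setminus\ol{D'}$ is
simply connected, because the center of $D$ is not in $\ol U$. Given $F$, take
$(\psi,p)$ from Lemma \ref{equiv}(iii). Choose a concentric disc $D''$ with
$D'\Subset D''\Subset D$. Let $\chi\in C_0^\infty(O)$ equal $1$ near
$\ol{U_{1/2}}\setminus D''$, and let $\vartheta\in C_0^\infty(D)$ equal $1$ near
$\ol{D''}$. With the stress computed from $\mu_2$, put
\[
v=\nabla^\perp(\chi\psi),\qquad f=-\vartheta\diver\sigma(v,\chi p).
\]
Then $f$ has compact support in $D$ and vanishes near
$\ol{U_{1/2}}\setminus D''$. Also $u=v-G_2f$ is a Stokes velocity for $\mu_2$ in
$U_{1/2}$, and $\|u\|_{H^1}+\|f\|_{H^{-1}}\le C\|F\|_{L^2(O)}$. Define
\[
TF=F^u+F_{\mu_1}[G_1f]\quad\text{in }U'\setminus\ol{D''}.
\]
By (H), this equals $F_{\mu_2}[v]=F$ in $(U'\cap D)\setminus\ol{D''}$, so we may
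extend it by $F$ to $U'\setminus\ol{D'}$. The bound for $TF$ follows from Step 2
and Lemma \ref{equiv}(ii). By unique continuation, $TF$ is the only solution of
$\eqref{sys}_1$ in $U'\setminus\ol{D'}$ that agrees with $F$ in $D$. Hence $T$ is
real-linear.
\end{proof}

\subsection{The $\partial_{\bar k}$ system}

From now on $\zeta$ is a complex variable, $k=k_1+ik_2$ is a complex parameter,
and $e_k(\zeta)=\exp(\ol{k\zeta}-k\zeta)$, so that $|e_k|=1$. For a pair
$N=(N_+,N_-)$ of $2\times2$ matrix functions of $(\zeta,k)$, we set
\[
[N]c=e^{k\zeta}(N_+c+N_-\bar c)\quad(c\in\mathbb C^2),\qquad
\cD N=\big(\db_kN_+,\ (\partial_k+\zeta)N_-\big).
\]
Every family of real-linear maps of $\mathbb C^2$ is of the form $[N]$ for exactly
one $N$. For a matrix function $S(k)$, consider the system
\begin{equation}\label{ksys}
\cD N=(N_-\ol S,\ N_+S).
\end{equation}
Comparing the coefficients of $c$ and $\bar c$ shows that it is equivalent to
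\begin{equation}\label{kreal}
\partial_{k_1}[N]c+\partial_{k_2}[N](ic)=2[N](S\bar c)
\quad\text{for all }c\in\mathbb C^2 .
\end{equation}
Consequently \eqref{ksys} is preserved when a bounded real-linear operator that
does not depend on $k$ is applied to $[N]c$.

The next lemma is a matrix form of the scattering construction of Beals and
Coifman \cite{BC}, which was applied to the Calder\'on problem by Brown and Uhlmann
\cite{BU}. The pointwise bound \eqref{NRT} in its proof is due to Nachman, Regev
and Tataru \cite{NRT}.

\begin{lemma}\label{CGO}
Let $Q$ be a $2\times2$ matrix function that vanishes outside
$\mathbb D_3=\{|\zeta|<3\}$, with $\|Q\|_{L^2}\le\eta_0$. Then the equations
\begin{equation}\label{M}
M_+=I+\cC(e_kQ\ol{M_-}),\qquad M_-=\cC(e_kQ\ol{M_+})
\end{equation}
have a unique solution $M(\cdot,k)\in L^4(\mathbb D_3)$. It is a smooth and bounded
$L^4(\mathbb D_3)$-valued function of $k$, and
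\begin{equation}\label{M4}
\int_{\mathbb C}\int_{\mathbb D_3}|M-(I,0)|^4\,d\zeta\,dk<\infty .
\end{equation}
Each $F=[M]c$ solves $\db_\zeta F=Q\ol F$. Moreover, $M$ solves \eqref{ksys} with a
smooth bounded $S$ such that $\|S\|_{L^2(\mathbb C)}\le C\|Q\|_{L^2}$, where $C$ is
an absolute constant.
\end{lemma}

\begin{proof}
The operator $F\mapsto\cC(e_kQ\ol F)$ on $L^4(\mathbb D_3)$ has norm at most $1/2$
and depends smoothly on $k$. This gives existence, uniqueness, smoothness and
boundedness of $M$, together with
\begin{equation}\label{Mbound}
\|M(\cdot,k)-(I,0)\|_{L^4}\le C\|\cC(e_kQ)\|_{L^4}.
\end{equation}
The equation for $[M]c$ follows by applying $\db_\zeta$ to \eqref{M}.

Define $S(k)=\pi^{-1}\int e_kQ\ol{M_+}\,d\zeta$, which is smooth and bounded. We
differentiate \eqref{M} in $k$ and use
$\zeta\,\cC f-\cC(\zeta f)=\pi^{-1}\int f$. We find that $(X,Y)=\cD M$ satisfies
\[
X=\cC(e_kQ\ol Y),\qquad Y=S+\cC(e_kQ\ol X).
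\]
The pair $(M_-\ol S,M_+S)$ satisfies the same equations, so \eqref{ksys} follows
from uniqueness.

Write $e_k(\zeta)=e^{-i\xi\cdot\zeta}$ with $\xi=2(k_2,k_1)$. For $s>0$, split the
kernel of $\cC$ as
\[
\frac{e^{-|\zeta|^2/s^2}}{\pi\zeta}+\frac{1-e^{-|\zeta|^2/s^2}}{\pi\zeta}.
\]
The modulus of the first term is radial and decreasing, with integral $Cs$. The
Fourier transform of the second has modulus $2|\xi|^{-1}e^{-s^2|\xi|^2/4}$, which
is radial and decreasing with integral $C/s$. If $\mathcal M$ denotes the
Hardy--Littlewood maximal operator and $\mathcal F$ the Fourier transform, we get
$|\cC(e_kQ)(\zeta)|\le Cs\,\mathcal MQ(\zeta)+Cs^{-1}\mathcal M\mathcal FQ(\xi)$.
Optimizing in $s$,
\begin{equation}\label{NRT}
|\cC(e_kQ)(\zeta)|^2\le C\,\mathcal MQ(\zeta)\,\mathcal M\mathcal FQ(\xi).
\end{equation}
Thus $\iint|\cC(e_kQ)|^4\,d\zeta\,dk\le C\|Q\|_{L^2}^4$, and the same holds for
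$\ol\cC$. With \eqref{Mbound} this proves \eqref{M4}. Finally, \eqref{M} and
Fubini's theorem give
\[
\pi S(k)=\mathcal FQ(\xi)-\int\ol\cC(e_kQ)\,\ol{e_kQ}\,M_-\,d\zeta .
\]
The last term is at most
$C\|\ol\cC(e_kQ)\|_{L^4}\|Q\|_{L^2}\|\cC(e_kQ)\|_{L^4}$, whose $L^2$ norm in $k$ is
at most $C\|Q\|_{L^2}^3$. Plancherel's theorem completes the proof.
\end{proof}

\subsection{A Phragm\'en--Lindel\"of estimate}

Put $X_b=\{|\zeta|<2,\ \Re\zeta<b\}$. The next lemma says that boundedness in $k$
outside the unit disc spreads into the disc, up to a small power of $|k|$. Its model
is the classical principle of Hartogs and Lelong on the growth of entire functions
that depend holomorphically on a parameter. In our situation $N_+$ is nearly
holomorphic in $(\zeta,k)$, whereas $e^{k\zeta}N_-$ is nearly holomorphic in
$(\zeta,\bar k)$. We therefore need weights that suit both complex structures.

\begin{lemma}\label{PL}
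There are absolute constants $\eta_1,r_*>0$ with the following property. Let
$V\in L^2(X_0)$, and let $S$ be smooth and bounded with
$\|S\|_{L^2(\mathbb C)}\le\eta_1$. Let $k\mapsto N(\cdot,k)$ be a $C^1$ map from
$\mathbb C$ to $H^1(X_0)$ such that
\begin{gather}
|\db_\zeta N|\le V(\zeta)|N|,\qquad|\cD N|\le|S(k)|\,|N|,\label{PL1}\\
\|N(\cdot,k)\|_{L^2(X_0)}\le Ce^{r_*|k|},\qquad
\|N(\cdot,k)\|_{L^2(X_0\cap\{|\zeta|>1\})}\le C.\label{PL2}
\end{gather}
Then the function
\[
\Sigma(\zeta)=\Big(\int_{\mathbb C}|N(\zeta,k)|^2(1+|k|)^{-5/2}\,dk\Big)^{1/2}
\]
belongs to $L^{8/5}(X_{-1/2})$.
\end{lemma}

\begin{proof}
\emph{Step 1: weights that absorb $V$ and $S$.} Let $\kappa=64$ and
\begin{align*}
\varphi(\zeta)&=\frac{2\kappa}\pi\int_{X_0}\log|\zeta-\zeta'|\,
\big(1+V(\zeta')^2\big)\,d\zeta',\\
q(k)&=\frac{2\kappa}\pi\int_{\mathbb C}\log\frac{|k-k'|}{1+|k'|}\,|S(k')|^2\,dk'
-\frac18\log|k| .
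\end{align*}
Then $\partial\db\varphi=\kappa(1+V^2)$ in $X_0$, and $\partial\db q=\kappa|S|^2$
for $k\ne0$. The function $\varphi$ is bounded above on bounded sets, and
$e^{-\varphi}\in L^8(X_0)$. For the latter fact, split $1+V^2$ into a bounded part
and a part with small integral, and apply Jensen's inequality to the second part, as
in \cite{BM}.

The logarithm in the integral defining $q$ is bounded in modulus by
$\log(2+|k|)+\log^+(1/|k-k'|)$. Fix $\eta_1$ by $2\kappa\eta_1^2/\pi=1/16$. Since
$S$ is bounded, we have
\begin{equation}\label{q}
c|k|^{-3/8}\le e^{2q(k)}\le C|k|^{-1/8}\quad\text{for }|k|\ge1 .
\end{equation}
Define
\[
d\omega=e^{2\varphi+2q}\,\frac{d\zeta\,dk}{|k|^2},\qquad
J(r,b)=1+\int_{X_b\times\{|k|\ge1\}}|N|^2e^{-2r|k|}\,d\omega .
\]
By \eqref{PL2} and \eqref{q},
\begin{equation}\label{start}
J(r_*,0)<\infty,\qquad
\int_{(X_0\cap\{|\zeta|>1\})\times\{|k|\ge1\}}|N|^2\,d\omega<\infty .
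\end{equation}

\emph{Step 2: a Carleman estimate.} Write $t=\Re\zeta$ and $\ell=\log|k|$. Let
$-1/2\le b\le0$, $r>0$ and $1\le\lambda\le c_0/r$, where $c_0\le1/240$ is an
absolute constant fixed below. Let $\Phi(t,\ell)$ be smooth and real, and suppose
that for $-2\le t\le b$
\begin{equation}\label{adm}
(\partial_t-\lambda\partial_\ell)^2\Phi\le0,\qquad
|\partial_t^i\partial_\ell^j\Phi|\le30\,\lambda^ir|k|\quad(i+j=2).
\end{equation}
Put $\Theta=1+V^2+\lambda^2|k|^2|S|^2$. We claim that every $w=(w_+,w_-)\in H^1$
with compact support in $X_b\times\{|k|>1/r\}$ satisfies
\begin{equation}\label{carl}
4\int\Theta|w|^2e^{-2\Phi}\,d\omega\le
\int\big(|\db_\zeta w|^2+\lambda^2|k|^2|\cD w|^2\big)e^{-2\Phi}\,d\omega .
\end{equation}

We use the classical inequality of Carleman and H\"ormander. If $Z$ is a complex
vector field with constant coefficients, $\phi$ is smooth and real, and $v\in H^1$
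has compact support, then
\begin{equation}\label{horm}
2\int(Z\ol Z\phi)\,|v|^2e^{2\phi}\le\int|\ol Zv|^2e^{2\phi}.
\end{equation}
Indeed, $\mathcal P=e^\phi\ol Ze^{-\phi}$ satisfies
$[\mathcal P^*,\mathcal P]=2Z\ol Z\phi$. Our weights contain the nonsmooth term
$\varphi$. To justify this, mollify $\varphi$, which replaces $1+V^2$ by its
mollification, and pass to the limit by Fatou's lemma on the left and dominated
convergence on the right. In particular, the left side of \eqref{carl} will be
finite.

For $w_+$, work in the coordinates $(\zeta,\log k)$ on
$\mathbb C\times(\mathbb C/2\pi i\mathbb Z)$, where the volume element is
$d\zeta\,dk/|k|^2$. In them $\ol Z=\db_\zeta-\lambda\bar k\db_k$ has constant
coefficients. For $\phi=\varphi+q-\Phi$ we have
\[
Z\ol Z\phi=\kappa\Theta-\tfrac14(\partial_t-\lambda\partial_\ell)^2\Phi
\ge\kappa\Theta .
\]
So \eqref{horm} gives \eqref{carl} for $(w_+,0)$.

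For $w_-$, suppose first that the support lies in $R\le|k|\le4R$, and put
$\Lambda=\lambda R$. Apply \eqref{horm} in the coordinates $(\zeta,k)$ with
\[
\ol Z=\db_\zeta-\Lambda\partial_k,\qquad v=e^{k\zeta}w_-,\qquad
\phi=\varphi+q-\Phi-\log|k|-\Re(k\zeta).
\]
Here $\ol Zv=e^{k\zeta}\big(\db_\zeta w_--\Lambda(\partial_k+\zeta)w_-\big)$ and
\[
Z\ol Z=\partial_\zeta\db_\zeta
-\Lambda(\partial_\zeta\partial_k+\db_\zeta\db_k)+\Lambda^2\partial_k\db_k .
\]
Therefore $Z\ol Z(-\Re(k\zeta))=\Lambda$, while \eqref{adm} gives
$|Z\ol Z\Phi|\le30\lambda^2r|k|\le120c_0\Lambda\le\Lambda/2$. Hence
\[
Z\ol Z\phi\ge\Lambda/2+\kappa(1+V^2+\Lambda^2|S|^2)\ge\lambda|k|/8+4\Theta ,
\]
and we conclude that
\[
\int\Big(\frac{\lambda|k|}8+4\Theta\Big)|w_-|^2e^{-2\Phi}\,d\omega\le
\int\big(|\db_\zeta w_-|^2+\lambda^2|k|^2|(\partial_k+\zeta)w_-|^2\big)
e^{-2\Phi}\,d\omega .
\]
For general $w_-$, take real functions $\vartheta_n(k)$ supported in
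$2^n\le|k|\le2^{n+2}$, with $\sum\vartheta_n^2=1$ and
$\sum|\partial_k\vartheta_n|^2\le C_1|k|^{-2}$. Apply the last inequality to
$\vartheta_nw_-$ and sum. The cross terms cancel, and the integrand on the right
increases by at most $C_1\lambda^2|w_-|^2$. We fix
$c_0=\min(1/240,1/(8C_1))$. Then $C_1\lambda^2\le\lambda|k|/8$ for $|k|\ge1/r$, so
this error is absorbed. This proves \eqref{carl}.

\emph{Step 3: lowering the exponential type.} Let $r\le c_0$, and suppose that
$J(r,b)<\infty$. In this step $C$ is independent of $r$, $b$, $\lambda$ and $\Phi$.
Let $\chi(\zeta,k)$ be the product of three cutoffs with values in $[0,1]$:
\begin{itemize}
\item a fixed function in $C_0^\infty(\{|\zeta|<2\})$, equal to $1$ near
$|\zeta|\le1$;
\item a function of $t$ supported in $t<b$, equal to $1$ for $t\le b-r$, with
derivative $O(1/r)$;
\item a function of $k$ supported in $|k|>1/r$, equal to $1$ for $|k|\ge2/r$, with
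gradient $O(r)$.
\end{itemize}
Assume that $\Phi$ satisfies \eqref{adm} and
\begin{equation}\label{adm2}
\Phi\ge0,\qquad\Phi\ge r|k|\ \text{ for }b-r\le t\le b,\qquad
\int|\chi N|^2e^{-2\Phi}\,d\omega<\infty .
\end{equation}
Apply \eqref{carl} to $\chi N\chi_\infty(k/R)$, where $\chi_\infty\in C_0^\infty$
equals $1$ near $0$. By \eqref{PL1}, the terms in which the derivatives fall on $N$
contribute at most half of the left side. The term containing $\nabla\chi_\infty$
tends to zero as $R\to\infty$, by the last condition in \eqref{adm2}. Thus
\begin{equation}\label{apriori}
\begin{split}
\int|\chi N|^2e^{-2\Phi}\,d\omega
&\le\int\big(|\nabla_\zeta\chi|^2+\lambda^2|k|^2|\nabla_k\chi|^2\big)
|N|^2e^{-2\Phi}\,d\omega\\
&\le Cr^{-2}J(r,b).
\end{split}
\end{equation}
For the last inequality, note that at each point of $\supp\nabla\chi$ we have
$|\zeta|>1$, or $t\ge b-r$, or $|k|\le2/r$. In the first case we use \eqref{start}.
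In the other two, $e^{-2\Phi}\le e^4e^{-2r|k|}$.

With $s=t-b\in[-2,0]$, we now consider
\[
\Phi_\lambda=r|k|\,(12-s^2)e^{\lambda s},\qquad
\mathcal I(\lambda)=\int|\chi N|^2e^{-2\Phi_\lambda}\,d\omega .
\]
The finiteness of $\mathcal I(\lambda)$ is not known in advance, so we increase
$\lambda$ in small steps. Since $8e^{-2}>1$, we have $\Phi_1\ge r|k|$, and so
$\mathcal I(1)<\infty$. Suppose that $\mathcal I(\lambda')<\infty$ for some
$\lambda'\ge1$, and let $\lambda=\lambda'+\delta\le c_0/r$ with
$0\le\delta\le1/4$. Take a smooth $\vartheta:\mathbb R\to[0,1]$ that equals $0$ on
$(-\infty,1]$ and $1$ on $[2,\infty)$. Set
\[
\Phi^L=\big(1-\vartheta(\ell/L)\big)\Phi_\lambda+\vartheta(\ell/L)\Phi_{\lambda'}
=re^{\ell+\lambda s}\Big[\big(1-\vartheta(\ell/L)\big)h_0(s)
+\vartheta(\ell/L)h_\delta(s)\Big],
\]
where $h_\delta(s)=(12-s^2)e^{-\delta s}$. For $-2\le s\le0$ and
$0\le\delta\le1/4$,
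\[
h_\delta''(s)=e^{-\delta s}\big(\delta^2(12-s^2)+4\delta s-2\big)\le-1 .
\]
Since $\partial_t-\lambda\partial_\ell$ annihilates $e^{\ell+\lambda s}$, we get
\[
(\partial_t-\lambda\partial_\ell)^2\Phi^L
\le re^{\ell+\lambda s}\big(-1+C\lambda/L+C\lambda^2/L^2\big).
\]
Also $|\partial_t^i\partial_\ell^j\Phi^L|\le(22+C/L)\lambda^ir|k|$ for $i+j=2$ and
$L\ge1$. So $\Phi^L$ satisfies \eqref{adm} for large $L$. It satisfies \eqref{adm2}
too, because $\Phi^L\ge\Phi_\lambda\ge8r|k|e^{\lambda s}$, and
$\Phi^L=\Phi_{\lambda'}$ for large $|k|$. Letting $L\to\infty$ in \eqref{apriori},
we obtain from Fatou's lemma that
\[
\mathcal I(\lambda)\le Cr^{-2}J(r,b).
\]
Only the finiteness of $\mathcal I(\lambda')$ was used, so the constant does not
grow from step to step. After finitely many steps we reach $\lambda=c_0/r$.

For this $\lambda$ and for $t\le b-\sqrt r$, we have
$\Phi_\lambda\le12r|k|e^{-c_0/\sqrt r}$. Choose an absolute constant $r_0\le c_0$ so
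small that
\[
12re^{-c_0/\sqrt r}\le r^{25}\ \text{ for }r\le r_0,\qquad
\sum_{j\ge0}r_0^{25^j/2}\le\frac12 .
\]
At the points with $t\le b-\sqrt r$ where $\chi\ne1$, we have $|\zeta|>1$ or
$|k|\le2/r$, and these points are estimated as before. We arrive at
\begin{equation}\label{step}
J(r^{25},b-\sqrt r)\le Cr^{-2}J(r,b)\qquad(0<r\le r_0,\ -1/2\le b\le0).
\end{equation}

\emph{Step 4: iteration.} Set $r_*=r_0^{25}$. Any $\varrho\in(0,r_*]$ can be written
as $r^{25^n}$ with $r\in[r_*,r_0]$ and $n=O(\log\log(1/\varrho))$. Using
\eqref{step} $n$ times, starting from $b=0$, gives
\[
J(\varrho,-1/2)\le C^nr^{-2(25^n-1)/24}J(r_*,0)
\le C^n\varrho^{-1/12}J(r_*,0)\le C'\varrho^{-1/10}.
\]
Take $\varrho=1/R$ and use \eqref{q}. For large $R$ this gives
\[
\int_{R\le|k|\le2R}\int_{X_{-1/2}}e^{2\varphi}|N|^2\,d\zeta\,dk
\le CR^{2+3/8+1/10}.
\]
Since $3/8+1/10<1/2$, summing over dyadic $R$ shows that
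$e^\varphi\Sigma\in L^2(X_{-1/2})$. As $e^{-\varphi}\in L^8(X_0)$, H\"older's
inequality finishes the proof.
\end{proof}

\subsection{Proof of the uniqueness result}

We first show that the two systems are gauge equivalent near $z_0$. With full data,
the corresponding fact is obtained in \cite{LUW} from a theorem of Albin,
Guillarmou, Tzou and Uhlmann \cite{AGTU}.

\begin{lemma}\label{gauge}
Assume \textup{(H)}. There are a connected open neighborhood $O$ of $z_0$ and a
$2\times2$ matrix function $K\in H^1_{loc}(O)$ such that $K=I$ in $O\cap D$ and
\begin{equation}\label{K}
\db K=A_1K-KA_2,\qquad KQ_2=Q_1\ol K\quad\text{in }O.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: normalization.} If the radius $\rho$ of $U$ is small, the equation
$P=I+\cC(1_UA_2P)$ has a solution $P\in W^{1,4}(U)$ with
$\|P-I\|_{L^\infty}\le1/2$. This follows from a Neumann series in $L^\infty$, since
$A_2\in L^4(U)$. Replacing $F$ by $P^{-1}F$ changes the coefficients of
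$\eqref{sys}_j$ into
\begin{equation}\label{coef}
P^{-1}(A_j-A_2)P\quad\text{and}\quad P^{-1}Q_j\ol P .
\end{equation}
We fix $\rho$ so small that the $L^2(U)$ norms of these coefficients add up to at
most $\eta$. Here $\eta\le\eta_0$ is an absolute constant, chosen so that
$\|Q\|_{L^2}\le\eta$ implies $\|S\|_{L^2}\le\min(\eta_0,\eta_1)$ in Lemma \ref{CGO}.
We then take $U'$ from Lemma \ref{transfer}, and fix $\tau\in(0,1/4)$ with
\begin{equation}\label{tau}
\frac{6\log4}{\log(1/(2\tau))}\le r_* .
\end{equation}

Let $z_1$ be the center of $D$. For $0<\alpha<1$, put
\[
\zeta=\frac{1+\alpha w}{w+\alpha},\qquad w=\frac{z_1-z}{z_0-z_1}.
\]
This M\"obius map sends $D$ onto $\{|\zeta|>1\}\cup\{\infty\}$ and $z_0$ to $-1$.
Since $\zeta-1=(1-\alpha)(1-w)/(w+\alpha)$, it converges to $1$ uniformly outside
$U'$ as $\alpha\to1$. We fix $\alpha$ so that
\[
\mathcal X:=\{|\zeta|<3,\ |\zeta-1|>\tau\}\subset\zeta(U').
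\]
Passing to the variable $\zeta$ multiplies the coefficients \eqref{coef} by
$\ol{dz/d\zeta}$, which preserves their $L^2$ norms. On $\zeta(U)\cap\mathbb D_3$
the systems for $j=1$ and $j=2$ become, respectively,
\begin{equation}\label{hat}
\db_\zeta F=\hat AF+\hat Q_1\ol F\qquad\text{and}\qquad\db_\zeta F=\hat Q_2\ol F .
\end{equation}
They coincide for $|\zeta|>1$. We extend their coefficients by zero.

Choose $D'$ in Lemma \ref{transfer} so that it contains the compact set
$\{z:|\zeta(z)|\ge3\}$. We express $T$ in the new variables, and extend $TF$ by $F$
to the rest of $\mathcal X\cap\{|\zeta|>1\}$. This gives a bounded real-linear
operator $\hat T$ from the solutions in $L^4(\mathbb D_3)$ of the second system in
\eqref{hat} to the solutions in $L^2(\mathcal X)$ of the first. It satisfies
$\hat TF=F$ for $|\zeta|>1$. By Lemma \ref{equiv}(ii), it is also continuous into
$H^1_{loc}(\mathcal X)$.

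\emph{Step 2: the transferred exponential solutions.} Let $M$ and $S$ be given by
Lemma \ref{CGO} for $\hat Q_2$, and define $N$ by $[N]c=\hat T([M]c)$. Then $N$ is a
smooth function of $k$ with values in $H^1_{loc}(\mathcal X)$, and $N=M$ for
$|\zeta|>1$. By \eqref{kreal}, $N$ solves \eqref{ksys}. The first system in
\eqref{hat} reads
\begin{equation}\label{Neq}
\db_\zeta N_\pm=\hat AN_\pm+e_k\hat Q_1\ol{N_\mp}.
\end{equation}
So \eqref{PL1} holds on $\mathcal X$ with $V=|\hat A|+|\hat Q_1|$, and
$\|V\|_{L^2}\le\eta_0$. Since $|\zeta|<3$, the boundedness of $\hat T$ gives
$\|N(\cdot,k)\|_{L^2(\mathcal X)}\le Ce^{6|k|}$.

Let $\chi\in C_0^\infty(\mathcal X)$ equal $1$ on
$\{|\zeta|\le2,\ |\zeta-1|\ge2\tau\}$. We apply \eqref{L4} to $N(\cdot,k)$ with
$h=(\zeta-1)^n$. We have $|h|\ge1$ on $X_0$, and $N=M$ is bounded in $L^4$ on the
part of $\supp\nabla\chi$ where $|\zeta|\ge2$. Hence
\[
\|N(\cdot,k)\|_{L^2(X_0)}\le C\big(4^n+(2\tau)^ne^{6|k|}\big).
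\]
With $n=\lceil6|k|/\log(1/(2\tau))\rceil$ and \eqref{tau}, this yields \eqref{PL2}.
Lemma \ref{PL} now shows that $\Sigma\in L^{8/5}(X)$, where $X=X_{-1/2}$.

\emph{Step 3: a Liouville argument.} Fix $\zeta$, and let $N'(k)$ be a smooth
solution of \eqref{ksys} with
\begin{equation}\label{class}
\int_{\mathbb C}|N'|^2(1+|k|)^{-5/2}\,dk<\infty .
\end{equation}
We claim that $N'(0)=0$ implies $N'\equiv0$. Indeed,
$v=k^{-1}(N'_+,e_k\ol{N'_-})$ is then locally bounded and satisfies
$|\db_kv|\le|S||v|$ on $\mathbb C$. By \eqref{L4} in the variable $k$,
\[
\|v\|_{L^4(|k|<R)}\le CR^{-1}\|v\|_{L^{4/3}(R<|k|<2R)}
\le CR^{-3/2}\|N'\|_{L^2(R<|k|<2R)}\le CR^{-1/4}.
\]
Letting $R\to\infty$ proves the claim.

By \eqref{M4}, the function $\beta(\zeta)=\int|M-(I,0)|^4\,dk$ is in $L^1(X)$. For
almost every $\zeta\in X$, both $\beta(\zeta)$ and $\Sigma(\zeta)$ are finite, and
$M(\zeta,\cdot)$ and $N(\zeta,\cdot)$ are smooth solutions of \eqref{ksys}. (The
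smoothness follows from Fubini's theorem and Sobolev embedding in $k$.) Fix such a
$\zeta$. For every real-linear map $\cG$ of $\mathbb C^2$, the families $\cG[M]$ and
$[N]-\cG[M]$ correspond to solutions of \eqref{ksys} that satisfy \eqref{class}.

If $[M](\zeta,0)$ were singular, there would be $\cG\ne0$ with $\cG[M](\zeta,0)=0$.
By the claim, $\cG[M](\zeta,k)=0$ for all $k$. This is impossible, because
$\beta(\zeta)<\infty$ implies that $[M](\zeta,k)$ is invertible for some $k$. We may
therefore define $\cG(\zeta)=[N](\zeta,0)\,[M](\zeta,0)^{-1}$, and the claim gives
$[N]=\cG[M]$ for all $k$. Writing $\cG c=\hat Kc+K'\bar c$, we obtain
\begin{equation}\label{NM}
N_\pm=\hat KM_\pm+e_kK'\ol{M_\mp},
\end{equation}
where the measurable matrix functions $\hat K$ and $K'$ do not depend on $k$. For
$|\zeta|>1$ we have $\hat K=I$ and $K'=0$.

\emph{Step 4: the equations for $\hat K$.} By Chebyshev's inequality,
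$|M-(I,0)|\le1/4$ on at least half of the disc $|k|\le R$, where
$R=C(1+\beta(\zeta))^{1/2}$. At those $k$ we have $|\cG|\le C|N|$. Hence
$R^2|\cG|^2\le CR^{5/2}\Sigma^2$, that is,
\[
|\cG|\le C(1+\beta)^{1/8}\,\Sigma\in L^{4/3}(X).
\]
By \eqref{NM}, $N(\cdot,k)$ is thus bounded in $L^1(X)$, uniformly in $k$. The second
inequality in \eqref{L4} bounds it in $L^4_{loc}(X)$, and then \eqref{Neq} bounds it
in $W^{1,4/3}_{loc}(X)$. So the family $N(\cdot,k)$ is relatively compact in
$L^2_{loc}(X)$.

By \eqref{M4} there are $k_n\to\infty$ with $M(\cdot,k_n)\to(I,0)$ in $L^4$. We may
assume that $N(\cdot,k_n)$ converges in $L^2_{loc}(X)$. From \eqref{NM},
\[
N_+(\cdot,k_n)\to\hat K,\qquad N_-(\cdot,k_n)-e_{k_n}K'\to0\qquad\text{in }L^1(X).
\]
Thus $e_{k_n}K'$ converges strongly in $L^1_{loc}(X)$. Its limit is zero by the
Riemann--Lebesgue lemma, and $|e_{k_n}|=1$, so $K'=0$. Passing to the limit in the
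equation \eqref{Neq} for $N_+$ gives $\db_\zeta\hat K=\hat A\hat K$. Since $\hat A$
and $\hat K$ are in $L^4_{loc}$, we get $\hat K\in H^1_{loc}(X)$.

Next insert $N_\pm=\hat KM_\pm$ into the equation \eqref{Neq} for $N_-$, and use
$\db_\zeta M_-=e_k\hat Q_2\ol{M_+}$. This gives
$(\hat K\hat Q_2-\hat Q_1\ol{\hat K})\ol{M_+}=0$. Taking $k=k_n\to\infty$, we find
$\hat K\hat Q_2=\hat Q_1\ol{\hat K}$.

Finally, let $O=\zeta^{-1}(X)$ and $K=P(\hat K\circ\zeta)P^{-1}$. The set $X$ is a
convex neighborhood of $-1$, so $O$ is a connected neighborhood of $z_0$. By
\eqref{coef} and $\db P=A_2P$, the two identities for $\hat K$ become \eqref{K}.
\end{proof}

We now remove the gauge, using the special form of $A_j$ and $Q_j$.

\begin{lemma}\label{muid}
Assume \textup{(H)}. Then $\mu_1=\mu_2$ in a neighborhood of $z_0$.
\end{lemma}

\begin{proof}
Let $O$ and $K=(K_{il})$ be as in Lemma \ref{gauge}. The matrices $A_j$ have trace
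zero, so \eqref{K} gives $\db\det K=0$. Since $K=I$ in $O\cap D$, we have $\det K=1$
in $O$.

The first row of the identity $KQ_2=Q_1\ol K$ shows that $K_{12}Q_2=0$. At almost
every point where $K_{12}\ne0$ we therefore have $Q_2=0$, and then $Q_1=0$ because
$K$ is invertible. Thus $\ol{K_{12}}\,\partial^2m_1=0$ almost everywhere, and the
$(2,2)$ entry of the same identity reduces to
\[
K_{22}\,\partial m_2=\ol{K_{22}}\,\partial m_1 .
\]
With $W=|\partial m_1|+|\partial m_2|\in L^4_{loc}(O)$, it follows that
\begin{equation}\label{dm}
|\partial m_1-\partial m_2|\le W|K-I|,\qquad|A_1-A_2|\le W^2|K-I| .
\end{equation}
By \eqref{K}, $\db(K-I)=A_1(K-I)-(K-I)A_2+A_1-A_2$. Hence
\[
|\db(K-I)|\le\big(|A_1|+|A_2|+W^2\big)|K-I| .
\]
The coefficient is in $L^2_{loc}(O)$, and $K-I$ vanishes in $O\cap D$. So $K=I$ in
$O$ by \eqref{prop}. Now \eqref{dm} shows that the real function $m_1-m_2$ is
constant in $O$, and it vanishes in $O\cap D$.
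\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ be the connected component containing $E_0$ of the interior of
$\{z\in\tO_1\cap\tO_2:\mu_1(z)=\mu_2(z)\}$. If $f\in H^{-1}$ has compact support in
$E$, then $G_1f-G_2f$ is a Stokes velocity in $E$. For $f'\in C_0^\infty(E_0)$, Lemma
\ref{cap} and unique continuation give $G_1f'=G_2f'$ in $E$. By symmetry,
\[
\langle f',G_1f-G_2f\rangle=\langle f,G_1f'-G_2f'\rangle=0 .
\]
So $G_1f=G_2f$ in $E_0$, and hence in $E$ by unique continuation.

Suppose that $E\ne\tO_2$. Since $\tO_2$ is connected, it contains a point of
$\partial E$. Choose $z_1\in E$ close to that point, and let $D$ be the largest disc
in $E$ centered at $z_1$. Then $\ol D\subset\tO_2$, and there is a point
$z_0\in\partial D\cap\partial E$. If $z_0\in\tO_1$, then (H) holds, and Lemma
\ref{muid} gives $z_0\in E$, which is a contradiction.

It remains to exclude $z_0\in\partial\tO_1$. Let $D_\delta\Subset D$ be the disc of
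radius $\delta$ whose center lies on the segment $[z_0,z_1]$ at distance $2\delta$
from $z_0$. Let $\langle f_\delta,v\rangle$ be the mean over $D_\delta$ of the first
component of $v$. The number
\[
\langle f_\delta,G_jf_\delta\rangle
=\sup_{0\ne v\in\cV(\tO_j)}\frac{\langle f_\delta,v\rangle^2}{a_j(v,v)}
\]
is the same for $j=1$ and $j=2$. Since $\tO_1$ is Lipschitz, the zero extension of
any $v\in\cV(\tO_1)$ vanishes on a fixed proportion of $B(z_0,3\delta)$. Poincar\'e's
inequality gives $|\langle f_\delta,v\rangle|\le C\|\nabla v\|_{L^2}$, so the number
above stays bounded as $\delta\to0$. Taking $j=2$ and $v=\nabla^\perp\psi$, and
letting $\delta\to0$, we get
\[
|\partial_{x_2}\psi(z_0)|\le C\|\psi\|_{H^2}\quad
\text{for all }\psi\in C_0^\infty(\tO_2).
\]
This is false, because a first derivative of a Dirac mass does not belong to
$H^{-2}(\mathbb R^2)$.

Hence $E=\tO_2$. Exchanging the indices gives $E=\tO_1$. Removing $\ol{E_0}$, we
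conclude that $\Omega_1=\Omega_2$ and $\mu_1=\mu_2$.
\end{proof}

\section{Global uniqueness for the stationary Navier--Stokes equations}\label{sec4}

We now add the convective term and consider weak solutions
$(u,p)\in H^1(\Omega)\times L^2(\Omega)$ of
\begin{equation}\label{navier}
\left\{\begin{array}{rl}
\diver\sigma(u,p)-(u\cdot\nabla)u=0&\text{in }\Omega,\\
\diver u=0&\text{in }\Omega.
\end{array}\right.
\end{equation}
We keep the notation of Section \ref{sec2}, without the index $j$. The form
$b(u,v,w)=\int_\Omega(u\cdot\nabla)v\cdot w$ is bounded on $H^1(\Omega)$, and
$b(u,w,w)=0$ if $\diver u=0$ and $w\in H^1_0(\Omega)$. The Cauchy force is defined by
\[
\langle\sigma(u,p)\nn,v|_{\partial\Omega}\rangle
=\int_\Omega\sigma(u,p):\nabla v+b(u,u,v),\qquad v\in H^1(\Omega).
\]
Let $\widetilde C^\Gamma_{\Omega,\mu}$ be the set of pairs
$(u,\sigma(u,p)\nn)|_\Gamma$, where $(u,p)$ solves \eqref{navier} and
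$u|_{\partial\Omega}\in\cH_\Gamma$. We linearize at the fluid at rest, following
Isakov \cite{Is} and Li and Wang \cite{LW}. The energy estimate suffices for this, so
no further regularity is needed.

Fix $g\in\cH_\Gamma$ and a small $s>0$. A field $u=su^g+w$ with $w\in\cV(\Omega)$ is
the velocity of a solution of \eqref{navier} exactly when
\[
a(w,v)=-b(u,u,v)\quad\text{for all }v\in\cV(\Omega).
\]
For small $s$, the contraction principle in the ball $\|w\|_{H^1}\le s$ gives a
solution. For an arbitrary solution, the choice $v=w$ gives
$a(w,w)=-s\,b(u,u^g,w)$. Hence $\|w\|_{H^1}\le Cs(s+\|w\|_{H^1})$, and so
$\|w\|_{H^1}\le Cs^2$ for small $s$. Let $g'\in\cH_\Gamma$, and recall that
$a(w,u^{g'})=0$. It follows that every solution with boundary velocity $sg$ satisfies
\[
\langle\sigma(u,p)\nn,g'\rangle=a(u,u^{g'})+b(u,u,u^{g'})=s\,\cE(g,g')+O(s^2).
\]
Thus $\widetilde C^\Gamma_{\Omega,\mu}$ determines $\cE$ on
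$\cH_\Gamma\times\cH_\Gamma$. The proof of Theorem \ref{main} used the data only
through \eqref{energy}, so we have proved the following result.

\begin{theorem}\label{main2}
Let $\Omega_1,\Omega_2$ and $\Gamma$ be as in Theorem \ref{main}, and let
$\mu_j\in H^2(\Omega_j)$ be positive on $\ol\Omega_j$ for $j=1,2$. If
$\widetilde C^\Gamma_{\Omega_1,\mu_1}=\widetilde C^\Gamma_{\Omega_2,\mu_2}$, then
$\Omega_1=\Omega_2$ and $\mu_1=\mu_2$.
\end{theorem}

\end{document}
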